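\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\CTP}{CTP}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title{The Cassels--Tate pairing for non-abelian finite groups}
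\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morgan and Smith attach a Cassels--Tate pairing to every short exact sequence of finite Galois modules with local conditions over a global field, and show that it detects which Selmer classes lift. We extend the pairing, and the determination of both of its kernels, to arbitrary finite groups of order prime to the characteristic. No solvability is assumed and no auxiliary ramification is allowed. A Selmer class pairs trivially if and only if it lifts over extensions of every large degree in which the bad places split. For modules this is the same as lifting over the ground field. For non-abelian groups it is not, and the extensions cannot be avoided.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For an abelian variety over a global field $F$, the pairing of Cassels and Tate decides whether an element of one Selmer group lifts to a higher one. Morgan and Smith \cite[Theorem 1.3]{MS} showed that the abelian variety is not needed. Given an exact sequence
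\[E=\big[\,0\to M_1\to M\xrightarrow{\ \pi\ }M_2\to 0\,\big]\]
of finite Galois modules of order prime to the characteristic, with compatible local conditions that are unramified at almost all places, they construct a natural pairing
\[\CTP_E\colon \Sel M_2\times\Sel M_1^{\vee}\to\QQ/\Z\]
whose kernels are the images of $\Sel M$ and $\Sel M^\vee$.

The lifting question makes equally good sense when the modules are replaced by finite groups with Galois action. It then becomes an embedding problem with a condition at every place, so the usual device of allowing new ramified primes is not available. In this paper we remove the commutativity hypothesis from the theorem of Morgan and Smith. To do so, we let lifts be defined over extensions of $F$ of controlled degree. This changes nothing for modules, and it is necessary for non-abelian groups.

\subsection{Selmer sets}
Fix a finite set $S$ of places of $F$ containing the archimedean places and at least one finite place. Write $F_S$ for the maximal extension of $F$ unramified outside $S$, and put $G_S=\Gal(F_S/F)$. Fix an integer $n>1$ that is a unit in the ring of $S$-integers $\cO_{F,S}$, and write $\mu$ for the group of roots of unity of order dividing a power of $n$.

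\begin{defn}
An \emph{extension} is a profinite group $X$ with a surjection to $G_S$ whose kernel $G$ is finite, of order dividing a power of $n$. For a field $L\supseteq F$, let $X(L)$ be the set of homomorphisms $G_L\to X$ lifting $G_L\to G_S$, up to conjugation by $G$.

A \emph{Selmerable group} is an extension $X$ together with a nonempty subset $\W$ of $\prod_{v\in S}X(F_v)$. A morphism $f\colon (X,\W)\to(X',\W')$ is a homomorphism over $G_S$ with $f(\W)\subseteq\W'$. It is a \emph{strict surjection} if it is surjective and $f(\W)=\W'$.
\end{defn}

A finite group $G$ with an action of $G_S$ gives the extension $X=G\rtimes G_S$, for which $X(L)=H^1(G_L,G)$. Once $S$ is large, every exact sequence $E$ as above gives a strict surjection $M\rtimes G_S\to M_2\rtimes G_S$.

\begin{defn}
An \emph{$S$-split field} of degree $d$ is a separable field extension $L/F$ with an isomorphism $L\otimes_FF_v\cong F_v^d$ for each $v\in S$. An element of $X(L)$ then has $d$ localizations in $\prod_{v\in S}X(F_v)$. We let $\Sel_LX$ be the set of elements that are unramified outside $S$ and whose $d$ localizations all lie in $\W$.
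\end{defn}

\subsection{The pairing and its main properties}
Take a strict surjection $\pi\colon X\to Y$ with kernel $N$. Let $\Br(X/Y)$ be the second cohomology group of the complex $C^\bullet(X,\mu)/C^\bullet(Y,\mu)$. Its elements are represented by $2$-cochains $u$ on $X$ for which $du$ comes from $Y$.

\begin{defn}\label{def:ctp}
The \emph{dual Selmer group} $\Sel^\vee(X/Y)$ consists of those $u\in\Br(X/Y)$ such that
\[\sum_{v\in S}\inv_v\big(x_v^*u-x_v'^*u\big)=0\]
whenever $x$ and $x'$ are tuples of homomorphisms representing elements of $\W$ with $\pi x=\pi x'$. It is a finite abelian group.

Given $\phi\in\Sel_LY$, choose a $2$-cochain $\epsilon$ over $L$, unramified outside $S$, with $d\epsilon=\phi^*du$. At each place $w$ above $S$, choose a lift $x_w\colon G_w\to X$ of $\phi$, so that the $d$ resulting tuples lie in $\W$. We put
\[\CTP(\phi,u)=\sum_{w\mid S}\inv_w\big(x_w^*u-\epsilon\big).\]
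\end{defn}

In the non-abelian case the Galois action on $N$ depends on the class being lifted. So for $\phi\in\Sel_FY$ we consider the pullback $X_\phi=\pi^{-1}(\phi(G_S))$, with the preimage of $\W$ as its local conditions. The definition applied to $X_\phi\to G_S$ gives a character of $\Sel^\vee(X_\phi/G_S)$, which we also denote by $\CTP(\phi,-)$.

\begin{thm}\label{thm:main}
Let $\pi\colon (X,\W)\to (Y,\pi\W)$ be any strict surjection of Selmerable groups.
\begin{enumerate}
\item[(i)] \textup{(Left kernel.)} Take $\phi\in\Sel_FY$, and let $d_0$ be the order of the character $\CTP(\phi,-)$ of $\Sel^\vee(X_\phi/G_S)$. If $\phi$ lifts to $\Sel_LX$, then $d_0$ divides $[L:F]$. Conversely, every sufficiently large multiple of $d_0$ is the degree of an $S$-split field $L$ such that $\phi$ lifts to $\Sel_LX$.

In particular, this character vanishes if and only if $\phi$ lifts over some $S$-split field of degree prime to $|N|$.
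\item[(ii)] \textup{(Right kernel.)} A class $u\in\Sel^\vee(X/Y)$ pairs trivially with $\Sel_LY$ for every $S$-split field $L$ if and only if it is the image of a class $b\in H^2(X,\mu)$ with $\sum_{v\in S}\inv_v x_v^*b=0$ for all $x\in\W$.
\item[(iii)] \textup{(Naturality.)} Given a morphism $f$ from $X\to Y$ to another strict surjection $X'\to Y'$, we have $\CTP(f\phi,u)=\CTP(\phi,f^*u)$ for all $\phi\in\Sel_LY$ and $u\in\Sel^\vee(X'/Y')$.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:modules}
Take a sequence of modules $E$ as above. The classes in $\Sel^\vee(X_\phi/G_S)$ that are trivial on $M_1$ form the group $\Sel M_1^\vee$, and on them our pairing is $\CTP_E$; see Proposition \ref{prop:compare}. If $\phi$ lifts over an $S$-split field of degree $d$, corestriction shows that $d\phi$ lies in $\pi(\Sel M)$. So lifting in all large degrees is the same as lifting over $F$. By \cite{MS}, the subgroup $\Sel M_1^\vee$ already detects the whole obstruction in this case.
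\end{ex}

For every non-abelian finite group, part (i) becomes false if we insist on $L=F$; see Proposition \ref{prop:sharp}. Our proof gives no explicit bound for the large degrees in (i). The duality identity of \cite{MS} has no counterpart here, as a non-abelian group has no dual.

\subsection{Earlier work}
The pairing is a form of the Brauer--Manin pairing, which P\'al and Schlank \cite{PS} developed for embedding problems. Over number fields, Harpaz and Wittenberg \cite{HW} showed that the Brauer--Manin obstruction is the only one for zero-cycles on homogeneous spaces with arbitrary finite stabilizers, and for rational points when the stabilizers are supersolvable. Demeio \cite{Dem} extended the latter result to solvable stabilizers.

These theorems impose conditions at finitely many places and allow arbitrary ramification elsewhere. Theorem \ref{thm:main} (i) strengthens the existence statement for zero-cycles by forbidding all ramification outside $S$, and it also holds over function fields. It is likewise of a different kind from the strong Grunwald conjecture of Loughran and Santens \cite{LS}, which stays over $F$ but permits new ramified primes of given types. Lifts over some $S$-split field, with no control on the degree and hence with no obstruction, are supplied by the method of Moret-Bailly \cite{MB}.

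Our proof has three steps. In Section \ref{sec:p} we solve embedding problems for $p$-groups using auxiliary primes with cyclic decomposition groups, as in the method of Scholz and Reichardt \cite[Chapter 2]{Serre}. The induction also prescribes a functional on degree three cohomology. This is an arithmetic Chern--Simons invariant in the sense of Kim \cite{Kim}; compare the oriented groups of Sawin and Wood \cite{SW} and the variation argument of \cite{Dem}, where a group like $\Br(X/Y)$ also appears.

In Section \ref{sec:formal} we pass to Sylow subgroups and change the base field, as in \cite{Liang, HW}. We then cancel the auxiliary ramification by subtracting Kummer classes. In Section \ref{sec:moving} we turn the resulting formal sum into a single unramified point, using Moret-Bailly's argument on a curve in a Godeaux--Serre quotient.

\section{Notation}
Cochains are continuous, inhomogeneous and normalized. We fix a compatible system of generators for the finite subgroups of $\mu$. Our reference for Galois cohomology is \cite{NSW}.

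Given a finite separable extension $L/F$ and a finite set $\Sigma$ of its places containing those above $S$, let $G_\Sigma$ be the Galois group of the maximal extension of $L$ unramified outside $\Sigma$. Then $H^3(G_\Sigma,\mu)=0$, and $\sum_{w\in\Sigma}\inv_w$ vanishes on $H^2(G_\Sigma,\mu)$.

Suppose $q\nmid m$ is a finite place whose completion contains $\mu_m$, with Frobenius $\sigma$ and tame inertia generator $\tau$. For characters $a,b\colon G_q\to\Z/m\cong\mu_m$, we have
\begin{equation}\label{eq:tame}
\inv_q(a\cup b)=\pm\tfrac1m\big(a(\tau)b(\sigma)-a(\sigma)b(\tau)\big),
\end{equation}
provided that one of the characters is unramified or that the completion contains $\mu_{m^2}$.

\begin{notat}[Splitting subgroups]
A \emph{splitting subgroup} of an extension $X$ with kernel $G$ is an open normal subgroup $U$ with $U\cap G=1$. It maps isomorphically to $\Gal(F_S/K)$ for a finite Galois extension $K/F$, which we call its field. Elements of $X(L)$ are given by homomorphisms $G_L\to X/U$ lifting $G_L\to\Gal(K/F)$. When $L\supseteq K$, these are just homomorphisms $G_L\to G$.
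\end{notat}

\begin{notat}[Relative Brauer groups]\label{not:br}
For a surjection $X\to Y$ with finite kernel $N$, put $N^\vee=\Hom(N,\mu)$. The definition and the Hochschild--Serre spectral sequence give exact sequences
\begin{gather}
H^2(Y,\mu)\to H^2(X,\mu)\to\Br(X/Y)\to H^3(Y,\mu),\label{eq:br1}\\
0\to H^1(Y,N^\vee)\to\Br(X/Y)\to H^2(N,\mu).\label{eq:br2}
\end{gather}
So for extensions, $\Br(X/Y)$ is finite and is killed by a power of $|N|$. Moreover, $\Br(X/G_S)$ is the cokernel of $H^2(G_S,\mu)\to H^2(X,\mu)$.

If $N$ is abelian, a \emph{coordinate} is a cochain $\iota\colon X\to N$ with $\iota(ax)=a+\iota(x)$ for $a\in N$. Then $d\iota$ comes from $Y$. Up to sign, it represents the class of the extension, and the first map in \eqref{eq:br2} is $\psi\mapsto\iota\cup\psi$.
\end{notat}

\begin{notat}[Pairs]
A \emph{pair} is a profinite group $H$ with a finite family of homomorphisms $H_i\to H$. We regard it as a category with an object $*$ and an object for each $i$. We take $\mathrm{End}(*)=\Hom(i,*)=H$ and $\mathrm{End}(i)=H_i$, and there are no other morphisms. The cochains on the nerve of this category compute the cohomology of $H$.

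Call a cochain \emph{relative} if it vanishes on every $H_i$. Relative cochains compute groups $H^k(H,\partial;A)$ fitting in an exact sequence
\[H^{k-1}(H,A)\to\bigoplus_iH^{k-1}(H_i,A)\to H^k(H,\partial;A)\to H^k(H,A).\]
A morphism of pairs is a functor that preserves $*$ and sends the other objects to objects other than $*$. It consists of a homomorphism $H\to H'$, homomorphisms $H_i\to H'_{i'}$, and elements of $H'$ that make the resulting squares commute up to conjugation.

We view $G_\Sigma$ as a pair using the decomposition groups at $\Sigma$. A relative $3$-cocycle with values in $\mu$ can be written as $d\epsilon$, and we define its \emph{trace} to be $\sum_{w\in\Sigma}\inv_w\epsilon|_{G_w}$. By Poitou--Tate duality (see \cite[II.2.9, II.3.3]{Milne}), for a prime $p\mid n$, cup product and trace give an isomorphism and a surjection
\begin{equation}\label{eq:PT}
H^2(G_\Sigma,\partial;\mu_p)\xrightarrow{\ \sim\ }H^1(G_\Sigma,\Z/p)^*,\qquad
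H^1(G_\Sigma,\partial;\mu_p)\twoheadrightarrow H^2(G_\Sigma,\Z/p)^*.
\end{equation}
\end{notat}

\section{The pairing and its left kernel}

\begin{prop}\label{prop:compare}
The pairing of Definition \ref{def:ctp} is well defined and satisfies Theorem \ref{thm:main} \textup{(iii)}. For modules it restricts to the pairing of \cite{MS}, as described in Example \ref{ex:modules}.
\end{prop}
\begin{proof}
The cochain $\epsilon$ exists because $H^3(G_\Sigma,\mu)=0$, and reciprocity shows that its choice does not matter. The definition of $\Sel^\vee(X/Y)$ gives independence of the $x_w$. Adding a coboundary to $u$ changes no invariant, and adding a cochain from $Y$ is absorbed by $\epsilon$. A change of representative for $\phi$ is induced by an inner automorphism of $X$, and this acts trivially on $\Br(X/Y)$. Naturality follows by using corresponding choices on both sides.

For modules, lift a cocycle representing $\phi$ to a cochain $f\colon G_S\to M$. By \eqref{eq:br2}, the classes in $\Br(X_\phi/G_S)$ that are trivial on $M_1$ are given by
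\[u_\psi=\big((m,g)\mapsto f(g)-m\big)\cup\psi,\qquad\psi\in H^1(G_S,M_1^\vee).\]
Two local points of $X_\phi$ differ by a class in $H^1(G_v,M_1)$. So $u_\psi$ lies in the dual Selmer group exactly when $\psi\in\Sel M_1^\vee$. We have $du_\psi=df\cup\psi$, and the local terms of the pairing are $(f-x_v)\cup\psi-\epsilon$. This is the formula of \cite[Definition 3.2]{MS}, whose terms outside $S$ vanish for unramified choices.
\end{proof}

From here until the end of Section \ref{sec:moving}, $X$ denotes an extension with kernel $N$. The sets $X(F_v)$ are finite. A \emph{weight} is a tuple $\omega=(\omega_v)_{v\in S}$ of elements $\omega_v\in\Z[X(F_v)]$ that all have the same degree. It is \emph{effective} if its coefficients are nonnegative. By reciprocity, the formula
\[\langle\omega,b\rangle=\sum_{v\in S}\ \sum_{\xi\in X(F_v)}\omega_v(\xi)\,\inv_v\xi^*b\]
pairs weights with $\Br(X/G_S)$.

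\begin{defn}
A \emph{cycle} is a finite formal sum $z=\sum_i\pm(L_i,s_i)$, with $L_i/F$ finite separable and $s_i\in X(L_i)$. Its localization at $v$ is $z_v=\sum_i\sum_{w\mid v}\pm(L_{i,w},s_{i,w})$.

We call $z$ a \emph{formal solution of weight $\omega$} if, after deleting from each $z_v$ some pairs of isomorphic terms with opposite signs, the following hold.
\begin{enumerate}
\item For $v\notin S$, the remaining terms are unramified.
\item For $v\in S$, the remaining terms can be written as $\pm(K_j,\xi_j|_{K_j})$, where $\xi_j\in X(F_v)$ and $\sum_j\pm[K_j:F_v]\,\xi_j=\omega_v$.
\end{enumerate}
\end{defn}

The calculation of the left kernel rests on the next two propositions.

\begin{prop}\label{prop:formal}
Every weight orthogonal to $\Br(X/G_S)$ is the weight of a formal solution.
\end{prop}

\begin{prop}\label{prop:moving}
Suppose there is a formal solution whose weight $\omega$ has degree $d_0>0$. Then there is an integer $m>0$ with the following property. For every large $k$ and every effective weight $\omega'\equiv k\omega \pmod m$ of degree $kd_0$, there are an $S$-split field $L$ of degree $kd_0$ and a point $s\in X(L)$ that is unramified outside $S$ and satisfies $\sum_{w\mid v}s_w=\omega_v'$ for all $v\in S$.
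\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(i)}]
The class $\phi$ lifts to $\Sel_LX$ exactly when $\Sel_LX_\phi$ is nonempty. So we may replace $X$ by $X_\phi$. Then $\Sel^\vee(X/G_S)$ consists of the classes $b$ for which $\langle\xi,b\rangle$ is independent of $\xi\in\W$, and $\CTP(\phi,b)$ is this common value. If $s\in\Sel_LX$, reciprocity for $s^*b$ gives $[L:F]\CTP(\phi,b)=0$. This proves the first assertion.

The characters $\langle\xi-\xi',-\rangle$ with $\xi,\xi'\in\W$ generate the annihilator of $\Sel^\vee(X/G_S)$ in the dual of the finite group $\Br(X/G_S)$. This annihilator contains $\langle d_0\xi,-\rangle$. Hence some $\Omega\in\Z[\W]$ of degree $d_0$ gives a weight orthogonal to $\Br(X/G_S)$.

Apply Propositions \ref{prop:formal} and \ref{prop:moving} to this weight. For large $k$, there is an effective $\Omega'\in\Z[\W]$ of degree $kd_0$ congruent to $k\Omega$ modulo $m$. The corresponding point $s$ lies in $\Sel_LX$ once the places of $L$ above $S$ are numbered according to $\Omega'$.

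The last sentence of (i) holds because $d_0$ divides a power of $|N|$.
\end{proof}

\section{Embedding problems for $p$-groups}\label{sec:p}

\begin{prop}\label{prop:p}
Take a prime $p\mid n$. Suppose $X$ has a splitting subgroup $U$ such that $X/U$ is a $p$-group and the field $K$ of $U$ contains $\mu_p$. Let $L/F$ be finite, separable and linearly disjoint from $K(\mu_{p^\infty})$. Suppose we are given points $\xi_w\in X(L_w)$, for $w$ above $S$, with
\[\sum_{w\mid S}\inv_w\xi_w^*b=0\qquad\text{for all }b\in H^2(X,\mu).\]
Then there is $s\in X(L)$ with $s_w=\xi_w$ for all $w$ above $S$, such that every other place $q$ where $s$ ramifies has the following properties.
\begin{enumerate}
\item It has degree one over $F$ and splits completely in $KL$.
\item The image of $G_q\to N$ is cyclic and is generated by the image of inertia.
\end{enumerate}
\end{prop}

In this section we replace $\mu$ by its $p$-primary part. Let $U_r\subseteq U$ correspond to $K(\mu_{p^r})$, and put
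\[\cG_r=X/U_r,\qquad \cG=\varprojlim\cG_r,\qquad\Gamma=\cG/N.\]
Then $\cG$ is a finitely generated pro-$p$ group, and $G_L\to\Gamma$ is surjective.

Fix a finite list $(c_i)$ in which every element of $N$ occurs. For $p^r\ge|N|$, we make $\cG_r$ a pair using the $\xi_w$ and the maps $\Z/p^r\to N$ sending $1$ to $c_i$. Quotients of $\cG$ by subgroups of $N$ are given the same boundary groups. Put
\[H_r(\cG)=H^3(\cG_r,\partial;\mu_{p^r}),\qquad H(\cG)=\varinjlim H_r(\cG).\]
The groups $H_r(\cG)$ are finite. Since $\Z_p$ has cohomological dimension one, $H(\cG)$ is the cohomology of $\cG$ relative to the $\xi_w$ alone.

\begin{defn}
A \emph{solution of level $r$} is a surjection $s\colon G_\Sigma\to\cG$ over $\Gamma$, together with an extension of $G_\Sigma\to\cG_r$ to a morphism of pairs whose conjugating elements lie in $N$. We require the following.
\begin{enumerate}
\item For $w$ above $S$, the group $G_w$ maps identically to the boundary group belonging to $\xi_w$.
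\item Every other $q\in\Sigma$ has degree one over $F$ and splits completely in $KL(\mu_{p^{2r}})$. The group $G_q$ maps to one of the cyclic boundary groups by a character $\kappa_q\colon G_q\to\Z/p^r$ that is surjective on inertia.
\end{enumerate}
Pullback followed by the trace gives a homomorphism $[s]\colon H_r(\cG)\to\QQ/\Z$.
\end{defn}

A solution of level $r$ is also one of every lower level. For $q$ as in (2), every character $\kappa\colon G_q\to\Z/p^r$ lifts to $\Z/p^{2r}$. Hence
\begin{equation}\label{eq:kappa}
\kappa^*H^2(\Z/p^r,\mu_{p^r})=0.
\end{equation}

A relative $3$-cocycle provides a trivialization of its pullback to each cyclic boundary group. By \eqref{eq:kappa}, any other trivialization gives the same value of $[s]$. Also, $[s]$ is unchanged if we enlarge $\Sigma$ by such a place $q$ and use an unramified character there. Indeed, the new term in the trace is the invariant of an unramified cocycle.

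The tautological map to $\Gamma$ is a solution of every level for $\Gamma$. It defines a homomorphism $\theta_0\colon H(\Gamma)\to\QQ/\Z$.

\begin{lem}\label{lem:p}
Let $\theta\colon H(\cG)\to\QQ/\Z$ be a homomorphism whose composition with $H(\Gamma)\to H(\cG)$ is $\theta_0$. For every $r$, there is a solution $s$ of level $r$ such that $[s]$ is induced by $\theta$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:p}]
The pairs $\cG$ and $\Gamma$ have the same boundary groups. So an element of the kernel of $H(\Gamma)\to H(\cG)$ is given by a cocycle $du$ on $\Gamma$, with $u\in C^2(\cG,\mu)$, together with the trivializations $\xi_w^*u$.

Choose $\epsilon\in C^2(G_S,\mu)$ with $d\epsilon=du$. Up to sign, the value of $\theta_0$ on our element is $\sum_w\inv_w\xi_w^*(u-\epsilon)$. This vanishes because $u-\epsilon$ is a cocycle on $X$. Thus $\theta_0$ factors through the image of $H(\Gamma)$, and it extends to $H(\cG)$. Lemma \ref{lem:p} now gives the required point.
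\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:p}]
We use induction on $|N|$, the case $N=1$ being trivial. Choose a subgroup $A\subseteq N$ of order $p$ that is central in $\cG$, and put $\overline{\cG}=\cG/A$. Identify $A$ with $\mu_p$, and choose a generator $a$ of $A$ from the list $(c_i)$.

Choose a coordinate $\iota\colon\cG_r\to A$. We extend it to a relative cochain by using the same function on all morphisms to $*$ and zero on the boundary groups. Then $e=d\iota$ comes from a relative cocycle of $\overline{\cG}_r$. A morphism of pairs $\bar s$ lifts through $A$ exactly when $\bar s^*e$ is a relative coboundary.

Let $\cA$ be the image of $H_r(\cG)$ in $H(\cG)$. Let $\cA_1\subseteq\cA$ consist of the classes that are trivial on $A$, and let $\cA_0\subseteq\cA_1$ consist of those that come from $H(\overline\cG)$. We have $H^2(A,\mu)=0$ and $H^3(A,\mu)\cong\Z/p$. So $[\cA:\cA_1]\le p$, and the Hochschild--Serre spectral sequence shows that each class in $\cA_1$ has a representative
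\begin{equation}\label{eq:rep}
\iota\cup e'+\bar\alpha.
\end{equation}
Here $e'$ is a $2$-cocycle of $\overline\cG$ with values in $\Z/p$, and $\bar\alpha$ is a relative cochain of $\overline\cG$. The class of $e'$ gives an injection $\cA_1/\cA_0\to H^2(\overline\cG,\Z/p)$. These statements pass from absolute to relative classes because $\cG$ and $\overline\cG$ have the same boundary groups, so a change of trivialization on them can be absorbed in $\bar\alpha$.

Choose $R\ge\max(r,2)$ so large that the following hold.
\begin{itemize}
\item The image of $H_r(\cG)$ in $H_R(\cG)$ maps isomorphically to $\cA$.
\item The above descriptions of $\cA_0$ and $\cA_1$ are valid at level $R$.
\item Every character $\overline\cG\to\Z/p$ factors through $\overline\cG_R$.
\end{itemize}
It suffices to find a solution of level $R$ that agrees with $\theta$ on $\cA$. New places will be chosen by the Chebotarev density theorem, so we may take them to have degree one over $F$.

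\emph{Step 1: agreement on $\cA_0$.} By induction there is a solution $\bar s$ of level $R$ for $\overline\cG$ with $[\bar s]$ induced by $\theta$. By \eqref{eq:PT}, the obstruction $\bar s^*e$ is a functional on $H^1(G_\Sigma,\Z/p)$. On a character $\psi$ of $\overline\cG$ its value is
\[[\bar s](e\cup\psi)=\theta\big(d(\iota\cup\psi)\big)=0.\]
Since $\bar s$ is surjective, the functional is therefore evaluation at some $h\in\ker\bar s$.

Add to $\Sigma$ a place $q_0$ with Frobenius close to $h$, and send it to the boundary group belonging to $a$. The choice of $\kappa_{q_0}$ changes the obstruction by $\psi\mapsto\pm\inv_{q_0}(\kappa_{q_0}\cup\psi)$. By \eqref{eq:tame}, one of the choices $\kappa_{q_0}(\tau)=\pm1$ kills the obstruction on the characters unramified at $q_0$. What remains is a multiple of $\psi\mapsto\psi(\tau)$, and we kill it by choosing $\kappa_{q_0}(\sigma)$.

Thus $\bar s$ lifts to a morphism $s$. It is surjective because inertia at $q_0$ maps onto $A$. So $s$ is a solution, and $[s]$ agrees with $\theta$ on $\cA_0$.

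\emph{Step 2: agreement on $\cA_1$.} We replace $s$ by its product $s\chi$ with a $1$-cocycle $\chi$ that has values in $A$ and vanishes on $G_w$ for all $w\in\Sigma$. We allow $\chi$ to ramify at one new place $q$ whose Frobenius is close to an element of $\ker\bar s$. This place is sent to the boundary group belonging to $a$, so $s\chi$ is again a solution.

The cocycle \eqref{eq:rep} vanishes identically on $A$. By \eqref{eq:kappa}, we may use the zero trivialization at $q$ for both $s$ and $s\chi$. Since $(s\chi)^*\iota=s^*\iota+\chi$, the value of $[s]$ on \eqref{eq:rep} changes by the trace of $\chi\cup\bar s^*e'$.

Consider first the classes for which $\bar s^*e'=d\iota'$ with $\iota'$ a cochain on $G_\Sigma$. Then $\chi\cup\bar s^*e'=-d(\chi\cup\iota')$, so the change is
\begin{equation}\label{eq:change}
\pm\inv_q(\chi\cup\iota')=\pm\tfrac1p\,\chi(\tau)\,\iota'(\sigma).
\end{equation}
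Let $\Phi$ be the intersection of the kernels of the characters $G_\Sigma\to\Z/p$. The restriction of $\iota'$ to $\ker\bar s$ is a character with transgression $\pm e'$. If it vanishes on $\Phi\cap\ker\bar s$, it extends to a character of $G_\Sigma$, and so the class of $e'$ is zero. Hence every functional on the classes under consideration has the form $e'\mapsto\iota'(h)$ for some $h\in\Phi\cap\ker\bar s$.

If the Frobenius of $q$ is close to $h$, then \eqref{eq:PT} provides a character $\chi$ that is trivial at $\Sigma$, is unramified outside $q$, and has any given value at $\tau$. By \eqref{eq:change}, we can thus make $[s]$ agree with $\theta$ on these classes.

The remaining difference between $[s]$ and $\theta$ on $\cA_1$ depends only on the class of $\bar s^*e'$ in $H^2(G_\Sigma,\Z/p)$, where $\Sigma$ does not include $q$. By the surjection in \eqref{eq:PT}, we can remove it by multiplying by a relative $1$-cocycle of $G_\Sigma$. This changes the restriction to $G_q$ by an unramified character, so we still have a solution.

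\emph{Step 3: agreement on $\cA$.} Replace $\kappa_{q_0}$ by $\kappa'=\kappa_{q_0}+p\nu$, where $\nu$ is an unramified character. This does not change the homomorphism $s$. It changes $[s](\alpha)$ by
\[\pm\inv_{q_0}(\kappa'^*\beta-\kappa_{q_0}^*\beta),\]
where $\beta$ is a cochain on $\Z/p^R$ whose coboundary is the pullback of $\alpha|_A$. By \eqref{eq:kappa}, this depends only on the class of $\alpha|_A$. In particular, it vanishes on $\cA_1$.

Let $x,y\colon\Z/p^R\to\Z/p$ be the first two base $p$ digits. The cup product of $x$ with its Bockstein generates $H^3(A,\mu)$, and for this class we may take $\beta=\pm x\cup y$. Since $y\circ\kappa'=y\circ\kappa_{q_0}+\nu$ modulo $p$, the change is $\pm\inv_{q_0}(\kappa_{q_0}\cup\nu)$, with both characters reduced modulo $p$. By \eqref{eq:tame}, this takes every value in $\frac1p\Z/\Z$. A suitable $\nu$ therefore gives $[s]=\theta$ on $\cA$.
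\end{proof}

\section{Formal solutions}\label{sec:formal}
We now prove Proposition \ref{prop:formal}. Choose a power $m$ of $n$ that is divisible by $n|N|$, and a splitting subgroup $U$ whose field $K$ contains $\mu_m$. Let $K'/K$ be the class field attached to the open group of id\`eles
\[\prod_{w\mid S}K_w^{\times m}\times\prod_{w\nmid S}\cO_w^\times.\]
It is a finite Galois extension of $F$ contained in $F_S$. Let $U'\subseteq U$ be the corresponding splitting subgroup. The following lemma cancels the ramification produced by Proposition \ref{prop:p}.

\begin{lem}\label{lem:cancel}
Suppose $v\notin S$ splits completely in $K'$. Let $x\colon G_v\to N$ have cyclic image generated by the image of inertia. Then there is a cycle $z$ such that
\begin{enumerate}
\item its terms at each place of $S$ cancel in pairs,
\item $z_v$ is $(F_v,x)$ plus unramified terms, and
\item its terms at all other places are unramified.
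\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathfrak q$ be the prime of $K$ above $v$ determined by $G_v$. For a nonzero element $y$ of a field containing $K$, write $\kappa_y$ for its Kummer character with values in $\Z/m$. Our hypothesis implies that $x=c^{\kappa_\varpi}$ for some $c\in N$ and some uniformizer $\varpi$ of $K_{\mathfrak q}$.

Since $\mathfrak q$ splits in $K'$, it has a generator $\rho$ in $\cO_{K,S}$ that is an $m$th power at every place above $S$. Choose $t_0\in\cO_{K,S}$ congruent to $\rho/\varpi$ modulo $\mathfrak q$. Choose $y\in\cO_{K,S}$ with $|y|_w>1$ for all $w$ above $S$. Put $t=t_0+\rho y^{mk}$ with $k$ large, and consider
\[f(T)=T^2-tT+\rho.\]

At a place above $S$, the roots of $f$ are $t$ and $\rho/t$ up to factors close to $1$. So both are $m$th powers in $K_w$. At $\mathfrak q$, one root is a unit and the other lies in $\varpi(1+\mathfrak q\cO_{\mathfrak q})$. At every other place the roots are units. The cycle
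\[z=\big(K[T]/(f),\,c^{\kappa_T}\big)-2(K,1)\]
therefore has the required properties. Here the first term is read as a sum of two points if $f$ is reducible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:formal}]
The weights of formal solutions form a group. A weight orthogonal to the finite group $\Br(X/G_S)$ is a difference of two effective weights of positive degree with the same property. So we may assume that $\omega$ is effective of degree $d>0$. It is enough to show, for each prime $p$, that some multiple of $\omega$ by an integer prime to $p$ is the weight of a formal solution.

Let $X_p\subseteq X$ be the preimage of a Sylow $p$-subgroup of $X/U'$. It is an extension of $\Gal(F_S/F')$ by a Sylow $p$-subgroup $N_p$ of $N$, where $F'$ is a subfield of $K'$.

Through a point $\xi\in X(F_v)$, the group $G_v$ acts on $X/X_p$. This defines an \'etale algebra that is free of rank $[N:N_p]$ over $F'\otimes_FF_v$. Each field factor of this algebra carries a point of $X_p$ whose image in $X$ is the restriction of $\xi$. Let $A_v$ be the product of these algebras over the terms of $\omega_v$, taken with multiplicity.

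By weak approximation and Krasner's lemma, there is a separable field extension $L/F'$ of degree $d[N:N_p]$ with $L\otimes_FF_v\cong A_v$ for all $v\in S$. We may take it to be totally ramified at some place outside $S$. It is then linearly disjoint from $F_S$. We have constructed points $\xi_w\in X_p(L_w)$ for all $w$ above $S$. For $b\in H^2(X_p,\mu)$, the double coset formula and the compatibility of local invariants with corestriction give
\[\sum_{w\mid S}\inv_w\xi_w^*b=\big\langle\omega,\operatorname{cores}_{X_p}^Xb\big\rangle=0.\]

If $p\nmid n$, then $N_p$ is trivial, and we let $s$ be the unique point of $X_p(L)$. If $p\mid n$, we let $s$ be the point given by Proposition \ref{prop:p} for $X_p$ and $U'$ over $F'$. The places of degree one over $F$ have density one, so in that proof we may choose all auxiliary places among them.

In either case, the cycle $(L,s)$ satisfies condition (2) for a formal solution of weight $[X:X_p]\,\omega$. Each of its ramified local terms outside $S$ satisfies the hypothesis of Lemma \ref{lem:cancel}. Subtracting the cycles given by that lemma leaves a formal solution of weight $[X:X_p]\,\omega$.
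\end{proof}

\section{Moving formal solutions}\label{sec:moving}
We now prove Proposition \ref{prop:moving}. We start with a local lemma, whose proof follows \cite{MB}.

Let $C$ be a smooth projective geometrically connected curve of genus $g$ over $F_v$ with a divisor of degree one. Consider a nonempty set $\cD$ of closed points of $C$ with separable residue fields. We call $\cD$ \emph{open} if it contains all points that are close to one of its points and have the same residue field. Write $\langle\cD\rangle$ for the subgroup of $\Pic C$ generated by $\cD$, and $J_\cD$ for its part of degree zero. The same definitions apply without a divisor of degree one, since $\Pic C$ is an open subgroup of the group of $F_v$-points of the Picard scheme.

\begin{lem}\label{lem:MB}
For any such curve, with or without a divisor of degree one, and for any open $\cD$, the group $J_\cD$ is open in $\Pic^0C$. Every class in $\langle\cD\rangle$ of large degree is represented by a sum of distinct points of $\cD$.
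\end{lem}
\begin{proof}
Let $\Lambda$ be the set of classes of degree greater than $2g$ that are represented by such sums. The Abel--Jacobi map is smooth in these degrees, so $\Lambda$ is open. It generates $\langle\cD\rangle$. It is closed under addition, since a divisor of degree greater than $2g$ can be moved off a finite set by a small motion in its linear system.

Fix $\lambda\in\Lambda$. The image of $\Lambda$ in the compact group $\langle\cD\rangle/\Z\lambda$ is an open subsemigroup. It is therefore a subgroup, and so it is the whole group. Thus the increasing open sets $\Lambda-k\lambda$ cover $\langle\cD\rangle$. One of them contains the compact set of classes with degree between $0$ and $\deg\lambda$. Adding multiples of $\lambda$ gives the result.
\end{proof}

Choose a splitting subgroup $U$ with field $K$. Let $R$ be the sum of three copies of the regular representation of $X/U$ over $F$. The group $X/U$ acts diagonally on $\mathbb P(R)\times_F\operatorname{Spec}K$. The quotient $\overline V$ is a geometrically integral projective variety over $F$.

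Let $V\subseteq\overline V$ be the image of the locus where the action is free. It is smooth of dimension at least two, and its complement has codimension at least two. The fibre of the quotient map over an $L$-point of $V$ defines an element of $X(L)$, which we call its \emph{class}. Over a local field, the class is locally constant.

Given $s\in X(L)$, Hilbert's Theorem 90 shows that the twist of $R$ by $s$ is a vector space $R_s$ over $L$. The points of $V(L)$ of class $s$ are the images of the $L$-points of a dense open subset of $\mathbb P(R_s)$. The same holds over the completions of $L$. Hence:
\begin{itemize}
\item[($*$)] points of class $s$ exist, and they approximate any given points of class $s_w$ at finitely many places $w$ of $L$.
\end{itemize}

On a curve in $V_{F_v}$ we will use the following open sets. For $v\in S$ and $\xi\in X(F_v)$, let $\cD_\xi$ be the set of rational points of class $\xi$. For $v\notin S$, let $\cD_{\mathrm{ur}}$ be the set of separable closed points with unramified class. The latter set is never empty, because every class becomes trivial over a finite separable extension.

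\begin{lem}\label{lem:curve}
Let $z$ be a formal solution of weight $\omega$. There are a smooth projective geometrically connected curve $C\subset V$ and a divisor $D$ on $C$ of degree $\deg\omega$ with the following properties.
\begin{enumerate}
\item For $v\notin S$, the class of $D$ over $F_v$ lies in $\langle\cD_{\mathrm{ur}}\rangle$.
\item For $v\in S$, there are points $P_\xi\in\cD_\xi$, one for each $\xi\in X(F_v)$, such that the class of $D-\sum_\xi\omega_v(\xi)P_\xi$ lies in $J_v=\bigcap_\xi J_{\cD_\xi}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $z=\sum\pm(L_i,s_i)$. Let $S_1$ be the union of $S$ and the places at which some $s_i$ ramifies. We first make the construction over $F_v$ for each $v\in S_1$, and then approximate.

For a large integer $e$, let $T$ be the variety of $(\dim V-1)$-tuples of forms of degree $e$ that cut out on $\overline V$ a smooth geometrically connected curve contained in $V$. Let $\mathcal C\to T$ be the universal curve. By Bertini's theorem \cite{AK} and the bound on the codimension, such a curve passes through any given finite set of separable points of $V$, once $e$ is large.

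So for $v\in S_1$ we can choose $t_v\in T(F_v)$ whose curve $C_v$ has two properties. It has a rational point $P_\xi$ of each class $\xi\in X(F_v)$. It also has an $L_{i,w}$-point of class $s_{i,w}$ for each term of $z_v$.

We assign to each term of $z_v$ a closed point of $C_v$ with the corresponding residue field and class. We can do this so that all these points are distinct and the following hold.
\begin{itemize}
\item The two members of a deleted pair get points very close to each other.
\item For $v\in S$, a remaining term $(K_j,\xi_j|_{K_j})$ gets a point very close to $P_{\xi_j}$.
\end{itemize}
Let $D_v$ be the sum of these points with their signs. For $v\in S$, the class of $D_v-\sum\omega_v(\xi)P_\xi$ is then as close to zero as we like. For $v\notin S$, the same is true of the part of $D_v$ coming from the deleted pairs.

For each of our sets $\cD$, consider the subset of $\Pic^0_{\mathcal C/T}(F_v)$ formed by the differences of two sums of distinct points of $\cD$, of the same degree greater than $2g$. This subset is open, since the relative Abel--Jacobi and subtraction maps are smooth. It contains the zero class of $C_v$. We may therefore assume that the classes just described lie in these open subsets. They continue to do so when $t_v$ and the points on its curve are moved slightly.

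By ($*$), choose $x_i\in V(L_i)$ of class $s_i$ close to the assigned points at all places above $S_1$. The $x_i$ are distinct closed points with residue fields $L_i$. For $e$ large, the geometric points of $D_v$ impose independent conditions on forms of degree $e$. So there are forms over $F_v$ that are close to $t_v$ and vanish at the $x_i$.

Weak approximation in the $F$-vector space of forms vanishing at the $x_i$ now gives $t\in T(F)$ close to every $t_v$. Let $C$ be its curve, and put $D=\sum\pm x_i$. As $\mathcal C\to T$ is smooth, $C$ has $F_v$-points close to the $P_\xi$. The two properties hold for $v\in S_1$ by construction. For $v\notin S_1$, every point of $D$ has unramified class.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moving}]
Take $C$ and $D$ as in Lemma \ref{lem:curve}. The curve $C$ is projective, and the quotient map is a finite \'etale cover of it. Both spread out over $\cO_{F,S_2}$ for some finite set $S_2\supseteq S$, with the model of $C$ smooth and proper. By properness, the class of \emph{every} separable closed point of $C$ is unramified outside $S_2$.

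Choose $m$ so that $m\Pic^0C_{F_v}\subseteq J_v$ for all $v\in S$. Given $\omega'$, we construct local members of the linear system $|kD|$.

Suppose $v\in S$. Since $\omega'\equiv k\omega\pmod m$, the class of $kD-\sum\omega_v'(\xi)P_\xi$ lies in $J_v$. Choose $\xi_0$ for which $\omega'_v(\xi_0)$ is largest. For each other $\xi$, choose $\omega'_v(\xi)$ distinct points $P\in\cD_\xi$ with $P-P_\xi\in J_v$. Subtracting these from $kD$ leaves a class in $\langle\cD_{\xi_0}\rangle$ whose degree grows with $k$. By Lemma \ref{lem:MB}, for large $k$ the system $|kD|$ has a member consisting of distinct $F_v$-points, of which exactly $\omega'_v(\xi)$ have class $\xi$.

For $v\in S_2\setminus S$, Lemma \ref{lem:MB} gives a reduced member supported on $\cD_{\mathrm{ur}}$.

Finally, fix a place $v_0\notin S_2$. On the reduction of $C$ at $v_0$, every divisor class of large degree contains a prime divisor, by the Riemann hypothesis for curves. Lifting such a divisor gives a member of $|kD|$ over $F_{v_0}$ that is a single separable closed point.

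All these conditions are open. Weak approximation on the projective space $|kD|$ gives a member over $F$ that satisfies them simultaneously. It is a closed point of degree $kd_0$. Its residue field and its class are the required $L$ and $s$.
\end{proof}

\section{The right kernel}
We deduce Theorem \ref{thm:main} (ii) from part (i), applied to an auxiliary cover of $Y$. The following lemma allows us to enlarge $S$ in the process.

\begin{lem}\label{lem:enlarge}
Let $X$ be an extension with kernel $N$. Let $S'\supseteq S$ be obtained by adding finitely many places that split completely in the field of a splitting subgroup, and let $X'$ be the pullback of $X$ to $G_{S'}$. Take $b\in H^2(X',\mu)$. Suppose that, at each added place $v$, the invariant of $x^*b$ is the same for all unramified $x\in X(F_v)$. Then the class of $b$ comes from $\Br(X/G_S)$.
\end{lem}
\begin{proof}
Let $I$ be the kernel of $G_{S'}\to G_S$, which is also the kernel of $X'\to X$. Comparing the Hochschild--Serre spectral sequences of these two surjections gives an exact sequence
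\[\Br(X/G_S)\to\Br(X'/G_{S'})\to\Hom\big(N,\Hom(I,\mu)\big).\]
Take $c\in N$, and pull $b$ back to $\widehat\Z\times G_v$ using $c$. The K\"unneth component of the pullback is a class $\psi_c\in H^1(G_v,\mu)$. Its restriction to inertia is given by the second map above.

The invariant of $b$ at the unramified point with Frobenius $c$ differs from its invariant at the trivial point by $\pm\psi_c(\tau)$. So $\psi_c$ is trivial on inertia. The conjugates of the inertia groups at the added places generate $I$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(ii)}]
Let $\cB_1\subseteq\Sel^\vee(X/Y)$ be the image of the classes $b\in H^2(X,\mu)$ for which $\langle-,b\rangle$ is constant on $\W$. Let $\cB_0$ be the image of those for which the constant is zero. If the constant is $\theta$, then $\CTP(\phi,b)=[L:F]\theta$ for $\phi\in\Sel_LY$. So $\cB_0$ lies in the right kernel.

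Conversely, take $u\notin\cB_0$. After replacing it by a multiple, we may assume it has prime order $p$ modulo $\cB_0$. The classes in $H^2(Y,\mu)$ that are constant on $\pi\W$ have constants forming a group $\frac1{d_0}\Z/\Z$. By part (i), every large multiple of $d_0$ is the degree of a field $L$ with $\Sel_LY\ne\emptyset$.

Suppose $u\in\cB_1$, and let $\theta$ be the constant of a class representing it. Then $d_0\theta\ne0$, since otherwise we could subtract a class from $Y$ and find $u\in\cB_0$. So $u$ is not in the right kernel. From now on, assume $u\notin\cB_1$, and choose $\theta\in\QQ/\Z$ with $d_0\theta=1/p$.

\emph{Construction of a cover.} Choose a power $m$ of $n$ such that $m\theta=0$ and $u$ has values in $\mu_m$. Choose a splitting subgroup $U\subset Y$ whose field $K$ contains $\mu_{m^2}$ and such that $du$ comes from $\overline Y=Y/U$. Define $M$ by
\[0\to\mu_m\to\operatorname{Map}(\overline Y,\mu_m)\to M\to0.\]
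Then $M^\vee$ is the augmentation ideal of $(\Z/m)[\overline Y]$. The group $H^1(\overline Y,M^\vee)$ is generated by the class $\psi_0$ of this sequence. The restriction of $\psi_0$ to a subgroup $Z$ has order $\gcd(m,|Z|)$. Cup product with $\psi_0$ is an isomorphism $H^2(\overline Y,M)\to H^3(\overline Y,\mu_m)$.

The class of $du$ thus defines an extension of $\overline Y$ by $M$, which we pull back to a cover $Y'\to Y$. With a suitable coordinate $\iota$ and a cochain $\gamma_0$ on $\overline Y$, the cochain
\[u'=\iota\cup\psi_0-\gamma_0\]
on $Y'$ satisfies $du'=du$. It vanishes on $M$.

Take $x\in\W$. The obstruction in $H^2(G_v,M)$ to lifting $\pi x_v$ to $Y'$ maps to the class of $d(x_v^*u)$ in $H^3(G_v,\mu_m)$, which is zero. So it comes from $H^2(G_v,\operatorname{Map}(\overline Y,\mu_m))$. This is a product of $m$-torsion Brauer groups of finite extensions of $F_v$. Such classes die after adjoining enough elements of $\mu$, so we can remove all these obstructions by shrinking $U$.

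In the same way, we can arrange that the image of $G_{v_0}$ in $\Gal(K/F)$ has order divisible by $m$, for a fixed finite place $v_0\in S$. Then $\psi_0$ has order $m$ on $G_{v_0}$. By local duality, changing the lift at $v_0$ changes the sum below by an arbitrary element of $\frac1m\Z/\Z$. Hence every $\pi x$ has a lift $x'$ to $Y'$ with
\begin{equation}\label{eq:cond}
\sum_{v\in S}\inv_v\big(x_v^*u-x_v'^*u'\big)=\theta.
\end{equation}

Enlarge $S$ to $S'$ by places split in $K$ whose Frobenius elements generate the finite group $U^{\mathrm{ab}}/m$. Define local conditions $\W'$ for $Y'$ at $S'$ as follows. At $S$, allow all tuples $x'$ satisfying \eqref{eq:cond} for some $x\in\W$. At each added place, allow all unramified points and all homomorphisms $G_v\to M$.

Suppose $s\in\Sel_LY'$. Its image $\phi$ lies in $\Sel_LY$. With $\epsilon$ as in Definition \ref{def:ctp}, the global cocycle $s^*u'-\epsilon$ has invariant zero at every place outside $S$. Reciprocity and \eqref{eq:cond} then give
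\[\CTP(\phi,u)=[L:F]\,\theta.\]
This is nonzero if $[L:F]=kd_0$ with $p\nmid k$. By part (i), it is now enough to prove the following: if $b'$ is a dual Selmer class for $(Y',\W')$ over $G_{S'}$, with constant $\theta'$, then $d_0\theta'=0$.

\emph{The dual Selmer group of the cover.} The invariant of $b'$ is constant on the allowed points at each added place. By Lemma \ref{lem:enlarge}, we may assume that $b'$ is defined on the extension $Y'$ of $G_S$.

Up to a class from $U$, the restriction of $b'$ to $M\times U$ is described by an alternating form $\beta$ on $M$ and a homomorphism $\psi\colon U\to M^\vee$. By \eqref{eq:tame}, its invariant at a homomorphism $f\colon G_v\to M$ at an added place is
\[\pm\beta\big(f(\tau),f(\sigma)\big)\pm\psi(\sigma)\big(f(\tau)\big).\]
As this vanishes for all $f$, we have $\beta=0$ and $\psi(\sigma)=0$. Our choice of the added places then gives $\psi=0$.

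By \eqref{eq:br2} and inflation--restriction, the image of $b'$ in $\Br(Y'/Y)$ lies in $H^1(\overline Y,M^\vee)$. It is therefore a multiple of the class of $u'$. So we can represent $b'$ as $ju'-\gamma$, with $j\in\Z$ and $\gamma\in C^2(Y,\mu)$.

Now $b=ju-\gamma$ is a cocycle on $X$. By \eqref{eq:cond}, it has the constant value $\theta'+j\theta$ on $\W$. Thus $ju\in\cB_1$, which forces $p\mid j$ and hence $ju\in\cB_0$. By \eqref{eq:br1}, $b$ differs from a class with constant zero by a class from $Y$. It follows that $d_0(\theta'+j\theta)=0$. Since $d_0j\theta=0$, we get $d_0\theta'=0$, as required.
\end{proof}

\section{Examples}
\subsection{The need for field extensions}
\begin{prop}\label{prop:sharp}
Let $G$ be any non-abelian finite group. Take $F=\QQ$, $n=|G|$ and $X=G\times G_S$. There are local conditions on $X$ for which the Cassels--Tate character of $X\to G_S$ vanishes and $\Sel_\QQ X$ is empty.
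\end{prop}
\begin{proof}
Choose a prime $\ell\in S$ and a nontrivial commutator $g\in G$. Let $\W=\{\xi\}$, where $\xi_\ell$ is unramified with Frobenius $g$ and the other components of $\xi$ are trivial. By Minkowski's theorem, $\Sel_\QQ X$ is empty.

Choose a homomorphism to $G$ from a free profinite group $\Phi$ of rank two that sends the commutator $h$ of the generators to $g$. Since $H^2(\Phi,\mu)=0$, the sequence \eqref{eq:br2} identifies $\Br(\Phi\times G_S/G_S)$ with $H^1(G_S,\Hom(\Phi,\mu))$. This group restricts to zero on the subgroup generated by $h$ and $G_S$. So every $b\in H^2(X,\mu)$ has the same invariant at $\xi_\ell$ as at the trivial point. Reciprocity for the trivial global point gives $\langle\xi,b\rangle=0$.
\end{proof}

\subsection{Grunwald problems without auxiliary ramification}
\begin{cor}
Let $G$ be a finite perfect group with trivial Schur multiplier, such as $\mathrm{SL}_2(\mathbb F_p)$ with $p\ge5$. Suppose $|G|$ is a unit in $\cO_{F,S}$, and choose any homomorphisms $\xi_v\colon G_v\to G$ for $v\in S$. For every large $d$, there are an $S$-split field $L$ of degree $d$ and a surjection $G_L\to G$ that is unramified outside $S$ and is conjugate to $\xi_v$ at every place above each $v\in S$.
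\end{cor}
\begin{proof}
Add to $S$ one place for each conjugacy class of $G$, and prescribe there an unramified homomorphism with Frobenius in that class. A subgroup meeting every conjugacy class is all of $G$, so any solution is surjective. For $X=G\times G_S$, the group $\Br(X/G_S)$ vanishes by \eqref{eq:br2}. Now apply Theorem \ref{thm:main} (i).
\end{proof}

\end{document}
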